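# Strong Disorder Renormalization Group Flow of Antiferromagnetic Quantum Spin Chains with Long Range Interactions: Sum Rule, Dynamical Exponent and Entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the strong disorder renormalization group flow of randomly placed $S=1/2$ spins with antiferromagnetic couplings $r^{-\alpha}$, renormalizing every coupling that spans a decimated singlet. We derive its exact Master equation and a sum rule which is independent of the renormalization rule. For all $\alpha>0$ and anisotropies $0\le\gamma\le1$ we prove that the distribution of renormalized distances decays faster than any power, in place of the $\tilde r^{-3/2}$ law found earlier. The fraction of singlets longer than $l$ is of order $1/l$. The entanglement entropy is logarithmic, with effective central charge at least $\frac32e^{-\gamma_E}\ln2$. This bound, conjectured by Juhász, is attained as $\alpha\to0$, so the central charge is not $\ln2$ in general. For every $\alpha>0$ and $0<\gamma\le1$, including the Heisenberg chain, we prove that the dynamical exponent of the flow is exactly $z=\alpha$. Without using the renormalization group, we also show that for $\alpha\le1$ the Heisenberg chain has zero magnetization density at any field and temperature.

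## I. INTRODUCTION

Quantum spins with random positions and long range couplings occur in doped semiconductors [1], and power law couplings are realized with Rydberg atoms and trapped ions [2,3]. Much of their theory rests on the strong disorder renormalization group (SDRG) [1,4], which repeatedly binds the most strongly coupled pair into a singlet. Chains with nearest neighbor couplings flow to infinite randomness [5], with effective central charge $c_{\rm eff}=\ln2$ [6].

For couplings $r^{-\alpha}$, numerical SDRG and scaling arguments point to finite randomness and a dynamical exponent $z=\alpha$ [7–11]. Juhász [11] observed that without its perturbative term the flow reduces to a solved coarsening model [12], for which $c_{\rm eff}=\frac32e^{-\gamma_E}\ln2$, with $\gamma_E$ Euler's constant. He conjectured that this value is a lower bound for SDRG singlet states.

Kettemann [13] formulated a Master equation for the renormalized distances $\tilde r$ of adjacent spins, expressing all other couplings through sums of these distances. One iteration around the unrenormalized flow gave $P(\tilde r)\propto\tilde r^{-3/2}$ with small corrections, $z=\alpha$, and $c_{\rm eff}=\ln2$ for all $\alpha$ and anisotropies. This approach underlies later work on excited states [14,15]. Here we dispense with both the closure and the iteration.

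*Model.*— The spins sit at the points $x_i$ of a Poisson process of unit density, with

$$H=\sum_{i<j}J_{ij}\left(S_i^xS_j^x+S_i^yS_j^y+\gamma S_i^zS_j^z\right),\qquad J_{ij}=|x_i-x_j|^{-\alpha}.\tag{1}$$

The strongest coupling $J_{ij}=\Omega\equiv\rho^{-\alpha}$ sets the RG scale. When $(i,j)$ is decimated, all active pairs with $l<i<j<m$ are renormalized according to [7,13]

$$\tilde J_{lm}=J_{lm}+\lambda\,\frac{(J_{li}-J_{lj})(J_{jm}-J_{im})}{\Omega},\qquad\lambda=\frac1{1+\gamma}.\tag{2}$$

We keep two conventions of the Master equation of Ref. [13]. Couplings between spins on the same side of the singlet are left unchanged. Also, $\gamma$ is held fixed in Eq. (2), which is exact at $\gamma=0$ and $\gamma=1$. Equation (2) then defines the flow, and we analyze it without further approximation.

We call the stretch between adjacent active spins a *bond*. It has a physical length $r$ and a renormalized distance $\tilde r=J^{-1/\alpha}$. Appendix A shows that the strongest coupling always belongs to a bond. Decimating a bond $c$ merges it with its neighbors $L,R$ into a bond $LcR$, and

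$$\tilde r\le r,\qquad \tilde r(LcR)\ge\max\{\tilde r(L),\tilde r(R)\},\qquad J(LcR)\le q\,\Omega,\tag{3}$$

where $q=q(\alpha,\gamma)<1$ if $\gamma>0$. Below, $C$ denotes constants which do not depend on the RG scale.

## II. MASTER EQUATION AND SUM RULE

We describe a bond by the whole sequence of bare gaps inside it. By Eq. (2), this sequence determines $r$, $\tilde r$ and the scale $b$ at which the bond was created, with $b=0$ for a bare gap. Let $\mu$ be the Poisson weight $\prod_ke^{-a_k}da_k$ of gap sequences, restricted to those which can occur as bonds. We write $\mu[\phi;E]$ for the integral of $\phi$ over a set $E$.

Appendix B shows that the bonds at scale $\rho$ are exactly independent, with distribution

$$P=\mathbb 1[b\le\rho<\tilde r]\;\mu .\tag{4}$$

The density of active spins $n=1/\xi$ satisfies

$$\tau\equiv\ln\xi=2\mu[\tilde r\le\rho].\tag{5}$$

We use $\tau$ as RG time and write $\tau_B$ for the time at which $\rho=\tilde r(B)$. For any function $\phi$ of a bond the Master equation is

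$$\partial_\tau\langle\phi\rangle_\tau=\tfrac12\big\langle\phi(LcR)-\phi(c)\big\rangle .\tag{6}$$

Here $L,R,c$ are independent, $L$ and $R$ have distribution $P_\tau$, and $c$ has the distribution $D_\tau$ of the bond being decimated, defined by $\mu=\frac12\int D_\tau\,d\tau$. Taking $\phi=r$ gives $\langle r\rangle_\tau=\xi$.

Equation (6) differs from the Master equation of Ref. [13], whose Eq. (27) also removes a bond of length $r_{lm}$. The pair $(l,m)$ is not adjacent before the step, so it is not counted in $P$. The third bond which disappears is $c$ itself. The extra loss term cancels the gain term of the unrenormalized flow and leads to the $\tilde r^{-3/2}$ law. That law has infinite mean, whereas $\langle\tilde r\rangle\le\xi<\infty$.

For $G=\langle e^{-sr}\rangle_\tau$, Eq. (6) reads $\partial_\tau G=-\frac12(1-G^2)\langle e^{-sr(c)}\rangle$. This is linearized by the transformation known from coarsening [12,16], although the bond removed here need not be the shortest. Since $r>\rho$ implies $G\to0$ as $\rho\to\infty$, we obtain

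$$\operatorname{artanh}G=\mu[e^{-sr};\,\tilde r>\rho].\tag{7}$$

At $\rho=0$ we have $G=1/(1+s)$, so $2\mu[e^{-sr}]=\ln(1+2/s)$. Inverting the Laplace transform gives the sum rule

$$2\mu[r\le x]=\nu(x)\equiv\int_0^x\frac{1-e^{-2l}}{l}\,dl=\ln(2x)+\gamma_E+E_1(2x),\tag{8}$$

where $E_1$ is the exponential integral. The RG rule has dropped out, much as the step distribution drops out of the total weight in Spitzer's identity for random walks [17]. Equations (5), (8) and $\tilde r\le r$ yield

$$n=\exp\big\{-\nu(\rho)-2\mu[\tilde r\le\rho<r]\big\}\le e^{-\nu(\rho)}<\frac{e^{-\gamma_E}}{2\rho}.\tag{9}$$

Thus $z\le\alpha$ for all $\alpha$ and $\gamma$, which excludes infinite randomness.

## III. LONG RANGE COUPLING

### A. Bare Long Range Couplings: Coarsening Fixed Point

Setting $\lambda=0$ gives $\tilde r=r$. Then $n=e^{-\nu(\rho)}$, and at large $\rho$ Eq. (7) becomes $G=\tanh[E_1(s\rho)/2]$. This is the fixed point of Bray, Derrida and Godrèche [12], as noted in Ref. [11].

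It is also approached by the renormalized flow at small $\alpha$. Appendix D shows that, for sufficiently small $\alpha$ and all $0\le\gamma\le1$, every bond obeys

$$(1-C\alpha)\,r\le\tilde r\le r.\tag{10}$$

Then $\nu(\rho)\le\tau\le\nu\big(\rho/(1-C\alpha)\big)$, so $z=\alpha$ in this regime.

### B. Distribution of Renormalized Long Range Couplings

We now take any $\alpha>0$ and $0\le\gamma\le1$. For a time window $I=(\tau_0,\tau_0+1]$ let $A_k=\mu[r^k;\tau_B\in I]$. These numbers are finite (Appendix B), and $A_0=\frac12$.

A bond with $\tau_B\in I$ is either present at $\tau_0$ or is created during $I$ as $LcR$. In the second case Eq. (3) forces $\tau_L,\tau_c,\tau_R\in I$. Hence

$$A_k\le\langle r^k\rangle_{\tau_0}+\sum_{k_1+k_2+k_3=k}\frac{k!}{k_1!\,k_2!\,k_3!}A_{k_1}A_{k_2}A_{k_3}.\tag{11}$$

For $k\ge1$ the terms containing $A_k$ on the right add up to $\frac34A_k$. In particular $A_1\le4\xi(\tau_0)$.

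By Eq. (6), $\partial_\tau(e^{-\tau}\langle r^k\rangle_\tau)$ equals $\frac12e^{-\tau}$ times the mixed terms of $\langle(r_L+r_c+r_R)^k\rangle$. These involve only moments of order below $k$. If those moments have the scale set by $\xi$, each window adds at most $C\xi^{k-1}$. Summing over windows and using Eq. (11), induction on $k$ gives

$$\langle\tilde r^k\rangle_\tau\le\langle r^k\rangle_\tau\le C_k\,\xi^k,\qquad A_k\le C_k\,\xi(\tau_0)^k,\tag{12}$$

with $C_k$ independent of $\alpha$ and $\gamma$. The distribution of $\tilde r/\xi$ therefore decays faster than any power, uniformly along the flow.

We need two further estimates. The first is that old bonds are rare:

$$P_\tau(\tau_B>\tau+s)=P_{\tau+s}(B\text{ was created by time }\tau)\le e^{-s/2}.\tag{13}$$

The equality follows from Eq. (4). For the inequality, let $w(\tau')=P_{\tau'}(\tau_B>\tau+s)$. Equations (3) and (6) give $\partial_{\tau'}w\ge w/2$ for $\tau'<\tau+s$, while $w\le1$.

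The second is that short bonds are rare:

$$P_\tau\big(r\le e^{-k^2}\xi\big)\le C/k\qquad\text{for integers }k\ge1\text{ and }\tau\ge k^2.\tag{14}$$

To prove it, put $\tau_0=\tau-k^2$ and $\xi_0=e^{\tau_0}$. By Eqs. (5), (8) and the bound on $A_1$,

$$\mu[r\le\xi_0,\ \tau_B>\tau_0]=\tfrac12\nu(\xi_0)-\tfrac12\tau_0+\mu[r>\xi_0,\ \tau_B\le\tau_0]\le C.$$

Divide $[\tau_0,\tau]$ into $k$ intervals of length $k$. One of them, starting at $\tau_1$, carries at most $C/k$ of this weight. Equations (4) and (13) give $P_{\tau_1}(r\le\xi_0)\le C/k+e^{-k/2}$. This probability cannot increase with time, by Eq. (6) and $r(LcR)>r(c)$. Equation (14) follows.

### C. Dynamical Exponent

We now show that for every $\alpha>0$ and $0<\gamma\le1$ there is a constant $C=C(\alpha,\gamma)$ such that

$$\frac{\Omega^{1/\alpha}}{C}\le n(\Omega)\le\frac{e^{-\gamma_E}}2\,\Omega^{1/\alpha}\qquad(\Omega\le1).\tag{15}$$

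The upper bound is Eq. (9). The lower bound says that the generated couplings cannot outgrow the bare ones. If they did, the flow would become a nearest neighbor flow, whose broadening [5] would make $\Omega$ fall too fast. The following steps make this precise.

*Choice of scales.*— Suppose that $\xi/\rho$ is unbounded for $\rho\ge1$. Choose a sequence of scales $\rho^*$ at which it reaches its running maximum, with $\xi^*/\rho^*\to\infty$. All limits below are taken along this sequence. For fixed $s\ge0$ and large $\rho^*$,

$$\Omega(\tau^*-s)\le e^{\alpha s}\,\Omega^*.\tag{16}$$

By Eq. (14), for all fixed $s$ and $K$,

$$P_{\tau^*-s}(r\le K\rho^*)\to0.\tag{17}$$

We also have a bound in the other direction. While $\Omega$ falls by a factor $q$, only bonds present at the start can be decimated, by Eq. (3). Their total weight is at most one, so $\tau$ grows by at most 2. Hence $\Omega(\tau+s)/\Omega(\tau)\to0$ as $s\to\infty$, uniformly in $\tau$.

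*Decay of further neighbor couplings.*— Appendix A assigns to each bond $B$ a form factor $0\le g_B(y)\le1$. It measures how strongly a bare coupling that ends at position $y$ is transmitted to the right end of $B$.

Let $B_a$ be the leftmost part of $B$ at an earlier scale $\Omega_a$, and let $B\ne B_a$ be created at scale $\Omega_b$. Appendix C shows that, for $y$ in $B_a$,

$$g_B(y)\le\lambda_1\,g_{B_a}(y)+\Theta\,\Omega_b/\Omega_a,\qquad\lambda_1=\lambda(2-\lambda)<1,\tag{18}$$

with a constant $\Theta$. Let $\Pi(B)$ be the supremum of $g_B$ over distances less than $K\rho^*$ to the right of the left end of $B$. We claim that

$$P_{\tau^*-s}(\Pi>\delta)\to0\qquad\text{for all fixed }s\ge0,\ K,\ \delta>0.\tag{19}$$

This is trivial for $\delta=1$. Assume it for some $\delta$ and all $s$. Take $B$ at time $\tau=\tau^*-s$, and its leftmost part $B_a$ at time $\tau_a=\tau-s'-s''$.

Distinct bonds have distinct leftmost parts, so the distribution of $B_a$ is at most $e^{s'+s''}P_{\tau_a}$. With probability tending to one, therefore, $r(B_a)>K\rho^*$ and $\Pi(B_a)\le\delta$. By Eq. (13), $B$ was created after time $\tau-s'$, except with probability $e^{-s'/2}$.

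Given $\epsilon>0$, we choose $s''$ so large that the last term of Eq. (18) is then below $\epsilon$. Since $s'$ is arbitrary, Eq. (19) holds for $\lambda_1\delta+\epsilon$. Iteration proves it for all $\delta>0$.

*Growth of the variance.*— Fix a large $t$, and choose $\delta,K$ with $\delta e^{\alpha t}+K^{-\alpha}\le1-\sqrt\lambda$. For $\tau^*-t\le\tau\le\tau^*-t/2$ define

$$\zeta=\ln\big[\Omega/\max(J,\Omega^*)\big].$$

By Eq. (16), $0\le\zeta\le\alpha t$. Let $\bar\zeta$ and $V$ be its mean and variance. Since $\zeta(c)=0$, Eq. (6) gives

$$\partial_\tau V=\tfrac12\big[\langle(\tilde\zeta-\bar\zeta)^2\rangle-\bar\zeta^2\big],\qquad\tilde\zeta=\zeta(LcR).\tag{20}$$

Call a decimation *regular* if $\tilde J_{lm}>\Omega^*$ and $\Pi(R)\le\delta$, where $l,i,j,m$ are the ends of $L,c,R$. In Eq. (A1) we cut at spin $j$ and split the $y$ integral at $x_j+K\rho^*$. For a regular decimation this gives

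$$J_{lm}\le\delta J_{lj}+(K\rho^*)^{-\alpha}\le(1-\sqrt\lambda)\,\tilde J_{lm}.$$

Equation (2) then implies $\tilde J_{lm}\le\sqrt\lambda\,J_LJ_R/\Omega$. As $J_L,J_R\ge\tilde J_{lm}>\Omega^*$, we get

$$\tilde\zeta-\bar\zeta\ge Z\equiv\zeta_L+\zeta_R+\eta-\bar\zeta,\qquad\eta=-\tfrac12\ln\lambda>0.$$

By independence, $\langle Z^2\rangle=(\bar\zeta+\eta)^2+2V$. The negative part of $Z$ is at most $|\zeta_L-\bar\zeta|$, so the positive part obeys $\langle Z_+^2\rangle\ge\bar\zeta^2+\eta^2+V$. With $p_{\rm irr}$ the probability that a decimation is not regular, Eq. (20) yields

$$\partial_\tau V\ge\tfrac12(V+\eta^2)-\tfrac12(2\alpha t+\eta)^2\,p_{\rm irr}.\tag{21}$$

By Eq. (6), creations with $\tilde J_{lm}\le\Omega^*$ contribute at most $P_{\tau^*-t/2}(J\le\Omega^*)\le e^{-t/4}$ to $\frac12\int p_{\rm irr}\,d\tau$. The contribution of $\Pi(R)>\delta$ tends to zero by Eq. (19) and dominated convergence.

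For large $t$, and then large $\rho^*$, the integral of the last term in Eq. (21) is thus less than $\eta^2/2$ in magnitude. Gronwall's inequality gives $V+\eta^2\ge\frac12\eta^2e^{t/4}$ at time $\tau^*-t/2$. For large $t$ this contradicts $V\le(\alpha t)^2$, which proves Eq. (15).

Since $\frac12d\tau=P(\Omega,\Omega)|d\Omega|$, where $P(J,\Omega)$ is the probability density of couplings, Eqs. (12) and (15) give

$$\int_\Omega^1P(\Omega',\Omega')\,d\Omega'=\frac{\ln(1/\Omega)}{2\alpha}+O(1),\qquad P_\tau(J<y\Omega)\le C\,y^{k/\alpha}\tag{22}$$

for every $k$, with $C=C(k,\alpha,\gamma)$. The edge value $P(\Omega,\Omega)=1/(2\alpha\Omega)$ of Ref. [13] therefore holds in integrated form. The distribution $P_\tau(J<y\Omega)=y^{1/(2\alpha)}$ proposed there does not.

## IV. THERMODYNAMIC AND ENTANGLEMENT PROPERTIES

*Distribution of Singlet Lengths.*— Singlets spanning a bond $B$ have density $e^{-\tau_B}\mu(dB)$, and their total density is $\frac12$. The fraction of singlets longer than $l$ is therefore

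$$P_>(l)=2\mu[e^{-\tau_B};r>l]=\int_0^\infty dt\,e^{-t}\;2\mu[r>l,\ \tau_B\le t].$$

By Eqs. (5) and (8), $2\mu[r>l,\tau_B\le t]\ge\max\{t-\nu(l),0\}$, so $P_>(l)\ge e^{-\nu(l)}$.

Conversely, singlets formed after time $\ln l$ make up a fraction $1/l$. By Eq. (12), the earlier ones longer than $l$ make up at most $Cl^{-2}\sum_{j\le\ln l}e^{j}$. For all $\alpha>0$, $0\le\gamma\le1$ and $l\ge1$ we obtain

$$\frac{e^{-\gamma_E-E_1(2l)}}{2l}\le P_>(l)\le\frac Cl,\tag{23}$$

with a universal constant $C$.

*Entanglement Entropy.*— A singlet of length $r$ has exactly one end in a block of length $\ell$ for a set of positions of measure $2\min(r,\ell)$. The mean entropy of the block is thus $S_\ell=\ln2\int_0^\ell P_>(l)\,dl$. Equation (23) gives

$$\frac{e^{-\gamma_E}\ln2}{2}\,\ln\ell-O(1)\le S_\ell\le C\ln\ell+O(1).\tag{24}$$

Every limit point $c_{\rm eff}$ of $3S_\ell/\ln\ell$ is therefore finite and satisfies

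$$c_{\rm eff}\ge\tfrac32e^{-\gamma_E}\ln2\approx0.842\,\ln2.\tag{25}$$

For small $\alpha$, Eq. (10) implies $P_>(l)\le n$ evaluated at $\rho=(1-C\alpha)l$. With Eq. (9) we find

$$c_{\rm eff}=\tfrac32e^{-\gamma_E}\ln2\,[1+O(\alpha)].\tag{26}$$

The bound (25) is thus sharp, and $c_{\rm eff}<\ln2$ at small $\alpha$ for every anisotropy.

The lower bound used only Eqs. (5) and (6) and the initial gap distribution. These are the flow equations of any scheme in which the coupling of a bond is determined by data inside it. One example is the minimal scheme of Ref. [11] with continuously distributed amplitudes. There a new bond may exceed $\Omega$ and be decimated at once, in which case its gain and loss terms in Eq. (6) cancel. On a lattice, the initial value $G=e^{-s}$ gives $\nu(x)=2\sum_{k\le x,\,k\ \rm odd}1/k$, with the same asymptotics as Eq. (8). This establishes the conjecture of Ref. [11] for all flows governed by these equations.

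*Magnetic Susceptibility.*— If the spins active at $\Omega=T$ are treated as free, then $\chi=n/(4T)$. Equation (15) bounds this above and below by multiples of $T^{1/\alpha-1}$.

For $\alpha\le1$, however, treating these spins as free is not legitimate. We show this directly for the Hamiltonian (1) with $\gamma=1$. Take $N$ spins at arbitrary distinct positions in $[0,L]$, add a field term $-hM$ with $M=\sum_iS_i^z$, and consider a Gibbs state or a ground state. No unitary operation lowers the energy of such a state [18].

Cut the line at Poisson points of rate $s$, and rotate each piece by an independent uniformly random rotation. On average, this multiplies $\langle\mathbf S_i\cdot\mathbf S_j\rangle$ by $e^{-sr_{ij}}$ and sends $\langle M\rangle$ to zero. For $\alpha\le1$, $e^{-r^\alpha}$ is a probability mixture of the functions $e^{-sr}$. Averaging over $s$ and adding the terms $i=j$ gives

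$$\sum_{i,j}F(r_{ij})\langle\mathbf S_i\cdot\mathbf S_j\rangle\le\left(|h|+\tfrac34\right)N,\qquad F(r)=\frac{1-e^{-r^\alpha}}{r^\alpha}.$$

Now $F=\int_0^1e^{-ur^\alpha}du$ is again a mixture, $F=\int e^{-sr}\omega(ds)$. The measure $\frac12(\delta_0+\delta_L+s\,dx)$ has mass $1+sL/2$ and unit potential on $[0,L]$ for the positive definite kernel $e^{-s|x-y|}$. The Cauchy–Schwarz inequality therefore gives

$$\frac{\langle M^2\rangle}{L^2}\int\frac{L\,\omega(ds)}{1+sL/2}\le\left(|h|+\tfrac34\right)\frac NL.\tag{27}$$

As $L\to\infty$, the integral tends to $2\int_0^\infty F(r)\,dr=\infty$. The magnetization density thus vanishes for every $h$ and $T$. For $\alpha\le1$ the thermodynamic susceptibility of the Heisenberg chain is exactly zero at all temperatures, rather than proportional to $T^{1/\alpha-1}$.

## V. CONCLUSIONS

The flow (2) has an exact Master equation and a sum rule that is independent of the renormalization. For all $\alpha$ and $0\le\gamma\le1$, they yield the $1/l$ tail of singlet lengths, logarithmic entanglement and a sharp lower bound on the central charge. They also rule out the $\tilde r^{-3/2}$ distribution. For all $\alpha$ and $0<\gamma\le1$, the dynamical exponent is $z=\alpha$, with an amplitude bounded above and below.

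At $\gamma=0$ we have proved $z\le\alpha$ in general, but equality only for small $\alpha$. We have not shown that the rescaled distribution converges to a unique fixed point. Apart from Eq. (27), our results concern the flow (2). Including the renormalization of couplings on the same side of a singlet would correlate the bonds and remains an open problem.

## APPENDIX A: FORM FACTORS OF THE RENORMALIZED COUPLINGS

Consider a finite chain. We attach two functions to each active spin, initially $f_l(x)=\mathbb 1[x<x_l]$ and $g_m(y)=\mathbb 1[y>x_m]$. When $(i,j)$ is decimated, we update them by

$$g_m\to g_m+\kappa_m(g_i-g_j),\quad\kappa_m=\lambda(J_{jm}-J_{im})/\Omega\qquad(m>j),$$

$$f_l\to f_l+\kappa_l'(f_j-f_i),\quad\kappa_l'=\lambda(J_{li}-J_{lj})/\Omega\qquad(l<i).$$

We claim that $0\le f_l,g_m\le1$, that $f_l$ increases with $l$, and that $g_m$ decreases with $m$. Moreover, for active $l<m$ and any active $k$ with $l\le k\le m$,

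$$J_{lm}=\int_{x<x_k}dx\int_{y>x_k}dy\;f_l(x)\,W(y-x)\,g_m(y),\qquad W(r)=\frac{\alpha(\alpha+1)}{r^{\alpha+2}}.\tag{A1}$$

All of this holds initially, and $f_l=1$ left of $x_l$ and $g_m=1$ right of $x_m$ at all times. Suppose that it holds before a step. Then $J_{lm}$ decreases when the interval $[l,m]$ is enlarged, so a bond carries the largest coupling. Cutting at $j$ shows that $J_{jm}-J_{im}$ is nonnegative and nonincreasing in $m$. Hence $\kappa_m$ lies in $[0,\lambda]$ and is nonincreasing.

Call a sequence $p_m$ *admissible* if it is nonnegative and nonincreasing. The map $p_m\to p_m+\kappa_m(p_i-p_j)$ for $m>j$ preserves admissibility, because the new values are nonincreasing and at most $p_i$. This proves the claims on $g$, and those on $f$ follow by reflection.

If $(i,j)$ lies right of $k$, then $f_l$ is unchanged for $x<x_k$. For $m>j$ the right side of Eq. (A1) changes by $\kappa_m(J_{li}-J_{lj})$, as Eq. (2) requires, and for $m<i$ it is unchanged. The other case is symmetric. This completes the induction. For a bond $B$ with right end $m$ we write $g_B=g_m$. Its values inside $B$ depend only on the interior of $B$.

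Equation (A1) gives $J_{lm}\ge r_{lm}^{-\alpha}$. For the new bond,

$$\tilde J_{lm}\le\lambda J_{li}+(1-\lambda)J_{lj}\le J_{li},\tag{A2}$$

and likewise $\tilde J_{lm}\le J_{jm}$.

Next we use Hilbert's inequality [19]. With $u=x_k-x$ and $v=y-x_k$, we have $J_{lk}=\int f_l\,\alpha u^{-\alpha-1}du$ and

$$\int_0^\infty W(u+v)(v/u)^{\alpha/2}dv=\beta\,\alpha u^{-\alpha-1},\qquad\beta=\frac{\Gamma(1+\alpha/2)^2}{\Gamma(1+\alpha)}<1.$$

The Cauchy–Schwarz inequality with $f^2\le f$ and $g^2\le g$ yields $J_{lm}\le\beta\sqrt{J_{lk}J_{km}}$ for $l<k<m$. Thus $J_{lj}\le\beta\Omega$ in Eq. (A2), which proves Eq. (3) with $q=\lambda+(1-\lambda)\beta$.

## APPENDIX B: DERIVATION OF THE MASTER EQUATION

The argument parallels the renewal property of coalescence processes [20]. By Eq. (3), the renormalized distance of a bond is at least its largest gap. Gaps longer than $\rho$ therefore divide the flow up to scale $\rho$ into finite pieces, and this defines the flow on the infinite line. Rescaling the gaps of a bond rescales $\tilde r$, so $\tilde r$ has a density and ties have probability zero.

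As long as a spin is active, the decimations on its two sides proceed as on two isolated half lines. If $p>0$ is the probability that the end spin of a half line survives to scale $\rho$, then $n=p^2$.

Given an active spin, the next bonds are $B_1,\dots,B_k$ precisely when each has $b\le\rho<\tilde r$ and the last spin survives on the remaining half line. The probability $p$ of this last event cancels the factor $1/p$ from the conditioning. This proves independence and Eq. (4).

A singlet spanning $B$ forms when both ends survive from outside up to $\rho=\tilde r(B)$, so its density is $n\,\mu(dB)$. Each singlet removes two spins, which gives Eq. (5).

For $\rho<\rho'$, Eq. (4) gives

$$P_{\rho'}-P_\rho=\big(\mathbb 1[\rho<b\le\rho']-\mathbb 1[\rho<\tilde r\le\rho']\big)\,\mu .$$

Every composite bond is uniquely of the form $LcR$, with $b=\tilde r(c)$ and $L,R$ present at that scale, and every such triple forms a bond. Its weight is $\mu(dL)\mu(dc)\mu(dR)$. This proves Eq. (6).

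Finally, bonds with $\tilde r\le\rho$ have all gaps at most $\rho$. Summing a geometric series over the number of gaps gives $\mu[e^{\epsilon r};\tilde r\le\rho]<\infty$ for small $\epsilon=\epsilon(\rho)$. So the $A_k$ are finite. By Eq. (7),

$$\frac{1-G}{1+G}=\frac s{s+2}\,\exp\big\{2\mu[e^{-sr};\tilde r\le\rho]\big\}$$

is analytic at $s=0$, so all $\langle r^k\rangle_\tau$ are finite as well.

## APPENDIX C: DECAY OF THE FORM FACTORS

Let $\lambda<1$. Fix a point $y$ which is not a spin position. Let $k$ be the first active spin to its right, and put $\pi=g_k(y)$. We construct a number $\theta$, initially zero, such that

$$p_m=\theta J_{km}-g_m(y),\qquad m>k,$$

is admissible. Decimations left of $y$ change nothing. Decimations with $i>k$ transform $p_m$ by the map of Appendix A and leave $\pi$ unchanged.

In the two remaining cases, $k$ is replaced by the next spin $k'$ beyond $j$. Since $J_{k'm}-J_{jm}$ is admissible, it suffices to check $\theta'J_{jm}-\tilde g_m(y)$. We write $\Delta_m=J_{jm}-J_{im}$, which is also admissible.

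(a) If $k=j$, the bond containing $y$ is decimated. Set $\theta'=\theta+\lambda/\Omega$. Then

$$\theta'J_{jm}-\tilde g_m(y)=p_m+\frac\lambda\Omega\big[J_{im}+g_j(y)\Delta_m\big].$$

(b) If $k=i$, the bond to its right is decimated. Set $\theta'=\max(\theta,\lambda\pi/\Omega)$. Then

$$\theta'J_{jm}-\tilde g_m(y)=p_m+(\theta'-\theta)J_{im}+\Big[\theta'-\frac\lambda\Omega\big(\pi-g_j(y)\big)\Big]\Delta_m .$$

Both right sides are admissible. In case (b) we also have

$$\pi'\le\lambda\pi+(1-\lambda)g_j(y),\qquad g_j(y)\le\min(\pi,\theta\Omega).\tag{C1}$$

By Eq. (3), $\Omega$ falls by at least a factor $q$ between successive events of type (a). Hence $\theta\le\Theta/\Omega$ at all times, with $\Theta=1+1/(1-q)$.

Now let $y\in B_a$, and suppose that the left end of $B_a$ survives until $B$ is created. No event of type (a) occurs in between, so $\pi$ does not increase from its value $\pi_a$. The creation of $B$ is of type (b), and just before it $\theta\le\max(\Theta/\Omega_a,\lambda\pi_a/\Omega_b)$. Inserting this into Eq. (C1) gives Eq. (18).

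## APPENDIX D: SMALL POWER EXPONENTS

Let $\alpha\le1$. For intervals $U=[u,u']$ and $U'=[v,v']$ with active ends $u<u'<v<v'$, define

$$w(U,U')=J_{u'v}-J_{uv}-J_{u'v'}+J_{uv'}.$$

We allow $u=-\infty$ and $v'=\infty$, with zero coupling to infinity. By Eq. (A1), $w\ge0$, and its bare value is $w^0=\int_U\int_{U'}W$. By Eq. (2), decimating $c$ between the two intervals adds $\lambda\,w(U,c)\,w(c,U')/\Omega$. No other decimation increases $w$.

Assume inductively that $w\le2w^0$ and that every bond decimated so far had $r_c\le2\tilde r_c$. Then

$$w(U,U')-w^0(U,U')\le4\sum_cr_c^\alpha\,w^0(U,c)\,w^0(c,U').\tag{D1}$$

Let $d$ be the distance between $U$ and $U'$, and put $E=\min(|U|,d)$. By symmetry it suffices to treat singlets $c$ which are closer to $U$, at distance $s$. Active spins are at least $\rho$ apart, so $s\ge r_c/2$ and $E\ge r_c/2$. Directly from the form of $W$,

$$r_c^\alpha\,w^0(U,c)\le C\alpha\,\frac{r_c}s\min\Big(1,\frac Es\Big),\qquad w^0(c,U')\le C\,\frac{r_c}E\,w^0(U,U').$$

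Two singlets are either disjoint or nested, and an outer one has length at least $r_c+2\tilde r_c\ge2r_c$. Singlets with lengths in $[\sigma,2\sigma)$ are therefore disjoint. They contribute at most $C\sigma\ln(4E/\sigma)$ to $\sum_c(r_c^2/s)\min(1,E/s)$. Summing over dyadic $\sigma\le2E$ bounds this sum by $CE$. Thus $w\le(1+C\alpha)w^0$.

If both intervals are infinite, then $w=J_{u'v}$, $w^0=d^{-\alpha}$ and $E=d$. In this case $w^0(c,U')\le C\alpha\,r_c\,d^{-\alpha-1}$ supplies a second factor $\alpha$. Hence $J_{u'v}\le(1+C\alpha^2)d^{-\alpha}$, which is Eq. (10). For small $\alpha$, these bounds reproduce both inductive assumptions.

## References

[1] R. N. Bhatt and P. A. Lee, Phys. Rev. Lett. **48**, 344 (1982).

[2] A. Signoles *et al.*, Phys. Rev. X **11**, 011011 (2021).

[3] P. Richerme *et al.*, Nature **511**, 198 (2014).

[4] S.-K. Ma, C. Dasgupta and C.-K. Hu, Phys. Rev. Lett. **43**, 1434 (1979).

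[5] D. S. Fisher, Phys. Rev. B **50**, 3799 (1994).

[6] G. Refael and J. E. Moore, Phys. Rev. Lett. **93**, 260602 (2004).

[7] N. Moure, S. Haas and S. Kettemann, Europhys. Lett. **111**, 27003 (2015).

[8] N. Moure, H.-Y. Lee, S. Haas, R. N. Bhatt and S. Kettemann, Phys. Rev. B **97**, 014206 (2018).

[9] Y. Mohdeb *et al.*, Phys. Rev. B **102**, 214201 (2020).

[10] R. Juhász, I. A. Kovács and F. Iglói, Europhys. Lett. **107**, 47008 (2014).

[11] R. Juhász, Phys. Rev. B **105**, 014206 (2022), Sec. IV A; arXiv:2110.01985.

[12] A. J. Bray, B. Derrida and C. Godrèche, Europhys. Lett. **27**, 175 (1994).

[13] S. Kettemann, arXiv:2501.07298 (2025).

[14] S. Kettemann, arXiv:2509.17828 (2025).

[15] A. Ustyuzhanin, J. Vahedi and S. Kettemann, arXiv:2603.05164 (2026).

[16] Th. Gallay and A. Mielke, J. Nonlinear Sci. **13**, 311 (2003).

[17] F. Spitzer, Trans. Am. Math. Soc. **82**, 323 (1956).

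[18] W. Pusz and S. L. Woronowicz, Commun. Math. Phys. **58**, 273 (1978).

[19] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities* (Cambridge University Press, 1934), Ch. IX.

[20] A. Faggionato, C. Roberto and C. Toninelli, Ann. Appl. Probab. **24**, 476 (2014).
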